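\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Stabilizers of powers and connected components]{Stabilizers of powers and connected components of finitely generated nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bowler, Chen and Gismatullin: if $G$ is a finitely generated virtually nilpotent group with any additional structure and $G^*$ is a sufficiently saturated extension, then ${G^*}^0$ exists, is divisible and equals $\bigcap_{n\in\N}\{g^n : g\in G^*\}$. The proof rests on one observation, valid in every group: the quotient by the stabilizer of the set of $n$-th powers has centre of exponent dividing $n$.
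\end{abstract}

\maketitle

\section{Introduction}

Let $(G,\cdot,\ldots)$ be a group, possibly carrying further first order structure, and let $G^*$ be a $\kappa$-saturated elementary extension of it, for a large cardinal $\kappa$. A set $A\subset G^*$ is \emph{small} if $|A|<\kappa$. The \emph{connected component} ${G^*}^0_A$ is the intersection of the $A$-definable subgroups of finite index in $G^*$. When it is the same for all small $A$, one says that ${G^*}^0$ \emph{exists} and drops the subscript. We write $\N=\{1,2,\ldots\}$ and
\[P_n(G)=\{g^n : g\in G\},\qquad n\in\N.\]

The main theorem of Bowler, Chen and Gismatullin \cite[Theorem 3.8]{bcg} concerns an infinite finitely generated group $G$ which is virtually nilpotent, that is, has a nilpotent subgroup of finite index. It says that, whatever the additional structure, ${G^*}^0$ exists, is divisible, and satisfies
\[{G^*}^0=\bigcap_{n\in\N}P_n(G^*).\]

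The proof in \cite{bcg} quotes two substantial results. The first, due to Mart\'inez \cite{mar}, is that $P_n(G)$ generates a subgroup in finitely many steps when $G$ is finitely generated and nilpotent; it is noted in \cite{bcg} that her argument relies on the solution of the restricted Burnside problem. One could instead quote the theorems of Stroud and Roman'kov on verbal width, for which see \cite{seg}. The second is Mal'cev's lemma \cite[Lemma 2]{mal}: in a nilpotent group of class $c$, any product of $n^c$-th powers is an $n$-th power. This lemma is the classical reason why the $n$-th powers of a finitely generated nilpotent group contain a subgroup of finite index; converses appear in \cite{lw,hkls}.

We use neither result. Rather than extract roots of products of powers, we consider the stabilizer of $P_n(G)$ under translation. This is automatically a definable normal subgroup lying inside $P_n(G)$, so only its index is in question. A one-line computation shows that the quotient by it has centre of finite exponent, and a finitely generated nilpotent group with such a centre is finite. The only facts of group theory that we quote are that a subgroup of finite index in a finitely generated group is finitely generated, and that a finitely generated abelian group of finite exponent is finite.

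Stabilizers of definable sets are a familiar tool in the model theory of groups. We have not found them applied to $P_n(G)$ in this way, and Lemma \ref{lem:stab} is the one step that we put forward as new. Lemma \ref{lem:centre} is textbook material (cf.\ \cite[5.2.22]{rob}). The coset count in Proposition \ref{prop:def} is also standard (cf.\ \cite[Lemma 3.6]{gis} and \cite[Lemma 3.2]{ln}), and the passage from $G$ to $G^*$ is close to that in \cite{bcg}. All of these steps are proved below.

Section 2 recalls two elementary facts. In Section 3 we introduce the stabilizer and prove the theorem (Theorem \ref{thm:main}). We then observe that the same argument gives the definability of subgroups of finite index and a stronger form of Mal'cev's lemma. The separate results of \cite{bcg} on ${G^*}^{00}$ and on van der Waerden's theorem are not discussed here.

\section{Basic facts}

If $X\subseteq G$, then $X^k$ denotes the set of products of $k$ elements of $X$. Note that $P_n(G)$ contains $1$ and is closed under inversion and conjugation.

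\begin{fact}\label{fact:index}
If $L$ is a subgroup of finite index $d$ in a group $G$, then $P_{d!}(G)\subseteq L$.
\end{fact}

\begin{proof}
For $g\in G$, two of the cosets $L,gL,\ldots,g^dL$ coincide. So $g^j\in L$ for some $1\leq j\leq d$, and $j$ divides $d!$.
\end{proof}

\begin{lemma}\label{lem:centre}
A finitely generated nilpotent group $Q$ whose centre $Z$ has exponent dividing $n\in\N$ is finite.
\end{lemma}

\begin{proof}
We use induction on the nilpotency class, starting from the trivial group. Suppose that $xZ$ is central in $Q/Z$. For each $g\in Q$ we have $g^{-1}xg=xu$ with $u\in Z$, so $g^{-1}x^ng=x^nu^n=x^n$. Thus $x^n\in Z$. Hence the centre of $Q/Z$ also has exponent dividing $n$, and $Q/Z$ is finite by induction. Having finite index, $Z$ is finitely generated. As it is abelian of finite exponent, it is finite too.
\end{proof}

\section{Stabilizers of powers, $G^0$ and divisibility}

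\begin{definition}
For a group $G$ and $n\in\N$, let
\[S_n(G)=\{s\in G : s\cdot P_n(G)=P_n(G)\}.\]
\end{definition}

\begin{lemma}\label{lem:stab}
In any group $G$, the set $S_n(G)$ is a normal subgroup contained in $P_n(G)$, and the centre of $G/S_n(G)$ has exponent dividing $n$.
\end{lemma}

\begin{proof}
Write $P=P_n(G)$ and $S=S_n(G)$. As a stabilizer, $S$ is a subgroup. It is normal because $P$ is closed under conjugation, and $S\subseteq P$ because $1\in P$.

Suppose that $z$ is central modulo $S$. Then for every $g\in G$,
\[z^ng^n\in S\cdot(zg)^n\subseteq S\cdot P=P.\]
So $z^nP\subseteq P$. The same holds for $z^{-1}$, whence $z^nP=P$, that is, $z^n\in S$.
\end{proof}

By Lemmas \ref{lem:centre} and \ref{lem:stab}, if $G$ is finitely generated and nilpotent then $S_n(G)$ has finite index, and it is visibly $\emptyset$-definable. This proves the next proposition for nilpotent groups. The general case needs only a count of cosets.

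\begin{proposition}\label{prop:def}
Let $G$ be finitely generated and virtually nilpotent, and let $n\in\N$. Then $P_n(G)$ contains a subgroup of finite index in $G$ which is $\emptyset$-definable in the language of groups.
\end{proposition}

\begin{proof}
Let $H$ be a nilpotent subgroup of finite index; it is finitely generated. By Lemmas \ref{lem:centre} and \ref{lem:stab}, for every $r\in\N$ the subgroup $S_r(H)$ has finite index in $H$, hence in $G$, and lies in $P_r(H)\subseteq P_r(G)$. By Fact \ref{fact:index}, choose $m$ with $P_m(G)\subseteq S_n(H)$, and put $K=\langle P_m(G)\rangle$. Then
\[S_m(H)\subseteq P_m(G)\subseteq K\subseteq S_n(H)\subseteq P_n(G).\]
So $K$ has finite index in $G$, and $K=F\cdot S_m(H)$ for some finite $F\subseteq K$. Take $k$ with $F\subseteq P_m(G)^k$. Then $K=P_m(G)^{k+1}$, which is $\emptyset$-definable.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{bcg}}]\label{thm:main}
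Let $G$ be a finitely generated virtually nilpotent group with arbitrary additional structure. Then ${G^*}^0$ exists, is divisible, and equals $\bigcap_{n\in\N}\{g^n : g\in G^*\}$.
\end{theorem}

\begin{proof}
Put $D=\bigcap_{n\in\N}P_n(G^*)$ and let $A\subset G^*$ be small. By Fact \ref{fact:index}, every subgroup of finite index in $G^*$ contains $D$, so $D\subseteq{G^*}^0_A$. Conversely, fix $n$. That a given formula defines a subgroup of a given finite index consisting of $n$-th powers is a first order statement. So by Proposition \ref{prop:def}, $P_n(G^*)$ contains a $\emptyset$-definable subgroup of finite index in $G^*$, and therefore contains ${G^*}^0_A$. Hence ${G^*}^0_A=D$ for every small $A$.

For divisibility, let $a\in D$ and $n\in\N$, and consider the conditions
\[x^n=a,\qquad x\in P_k(G^*)\quad(k\in\N).\]
Given $l\in\N$, write $a=b^{n\cdot l!}$ with $b\in G^*$. Then $x=b^{l!}$ satisfies $x^n=a$ and the conditions with $k\leq l$. By saturation some $x$ satisfies all the conditions, and this is an $n$-th root of $a$ in $D$.
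\end{proof}

Proposition \ref{prop:def} also yields the definability result of \cite{bcg}.

\begin{corollary}[{\cite[Corollary 3.4]{bcg}}]
If a group $G'$ is elementarily equivalent to a finitely generated virtually nilpotent group, then each subgroup $L$ of finite index in $G'$ is definable, with parameters, in the language of groups.
\end{corollary}

\begin{proof}
By Fact \ref{fact:index}, $L$ contains some $P_n(G')$. By Proposition \ref{prop:def} and elementary equivalence, this set contains a definable subgroup $K$ of finite index in $G'$. Then $L$ is a finite union of cosets of $K$.
\end{proof}

We end with two comments on the stabilizer, neither of which is needed above.

\begin{remark}
Let $G$ be nilpotent of class $c$, not necessarily finitely generated. By Lemma \ref{lem:stab} and the computation in Lemma \ref{lem:centre}, every upper central factor of $G/S_n(G)$ has exponent dividing $n$. So $P_{n^c}(G)\subseteq S_n(G)$, and
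\[\langle P_{n^c}(G)\rangle\cdot P_n(G)=P_n(G).\]
Since $1\in P_n(G)$, this contains Mal'cev's lemma, with the same exponent. It also shows that $P_n(G)$ is a union of cosets of $\langle P_{n^c}(G)\rangle$.
\end{remark}

\begin{example}
In a virtually nilpotent group $S_n(G)$ may have infinite index, which is why Proposition \ref{prop:def} works with $S_n(H)$. Let $G=\Z^2\rtimes\Z/2\Z$, with the action exchanging the coordinates. Then $P_2(G)=2\Z^2\cup\{(a,a):a\in\Z\}$. A subgroup of finite index contains $(2d,0)$ for some $d\in\N$, and this element moves the square $(1,1)$ to the non-square $(2d+1,1)$.
\end{example}

\end{document}
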